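\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{Deflection routing on the hypercube attains full capacity.\\
Bounds on the stationary delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $d$-dimensional hypercube under deflection (hot-potato) routing, in which a packet in transit cannot be stored and must cross a link in every time slot. Packets with random destinations are offered at every node in every slot. An approximate analysis by Greenberg and Hajek (1992) indicated that such a network can perform almost ideally. To our knowledge, this has not been proved for any deflection rule.

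We give a local randomized rule that works at every load $\rho<1$ once $d$ is large. No load above $1$ can be carried even with unlimited buffers. In steady state, the mean delay exceeds the mean source-to-destination distance by at most a constant independent of $d$. For uniform destinations it is $d/2+O(1)$. Every accepted packet is delivered, and the fraction of packets refused at their source is at most $d^{-K}$, for any prescribed $K$. If packets instead wait at their source, then the source queues are stable and the waiting times are tight as $d\to\infty$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In deflection routing, a node forwards every packet in the slot after it receives it. When the links that lead toward a packet's destination are taken, the packet is sent in a wrong direction. The idea goes back to Baran~\cite{Baran}, and was proposed for the hypercube by Borodin and Hopcroft~\cite{BH}. It suits optical and on-chip networks, where buffers are expensive. The basic question is how much throughput and delay are lost by giving up buffers. The danger is feedback: a deflected packet uses extra links, and so causes further deflections.

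For the hypercube with continuing random arrivals, Greenberg and Hajek~\cite{GH} studied this question through an independence approximation. Their calculations and simulations indicated that little is lost, even under heavy load. The rigorous results for the hypercube that we know of concern a single batch of packets. They include the evacuation bound of Hajek~\cite{Hajek} and the analysis of random destinations by Feige and Raghavan~\cite{FR}.

With continuing arrivals, rigorous results are available for two-dimensional arrays. Broder and Upfal~\cite{BU} proved stability at a constant fraction of capacity with delay of optimal order, and Busch, Herlihy and Wattenhofer~\cite{BHW} obtained delivery guarantees without flow control. Broder, Frieze and Upfal~\cite{BFU} gave a general method for networks with bounded buffers, which also loses a constant factor of capacity. If unlimited buffers are allowed, Stamoulis and Tsitsiklis~\cite{ST} showed that the hypercube is stable at every load $\rho<1$, with mean delay at most $1/(1-\rho)$ times the mean distance. We are not aware of a proof that a deflection rule can approach the capacity of the hypercube with delay $O(d)$.

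We show that a large hypercube loses essentially nothing by having no buffers. For every $\rho<1$ there is a deflection rule that carries the load and whose mean delay equals the mean distance plus $O(1)$. Each node uses only the headers of the packets it holds, the slot number and its own random choices. There are no reservations or control messages.

The rule tries to make each packet follow a uniformly random shortest path. A node assigns packets to links by a random matching with exactly the required marginal probabilities, in the manner of the Birkhoff--von Neumann switches of Chang, Chen and Huang~\cite{CCH}. We prove that link demands then have upper tails comparable to those in a network where packets never interact. These bounds hold for \emph{every} choice of the joint law of the matching. The rare packets that meet an overloaded node are delivered by a slower procedure, which uses spare capacity. It combines route randomization, as in Valiant~\cite{Valiant}, with the familiar device of random priorities. We analyze it with a quadratic Lyapunov function of the kind used by Sankararaman, Baccelli and Foss~\cite{SBF} for interference networks.

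Section~\ref{sec:model} describes the model and the rule and states the two theorems. Section~\ref{sec:key} bounds the demand for a link. The theorem on delay and blocking is proved in Section~\ref{sec:main}, and the theorem on source queues in Section~\ref{sec:queues}.

We use the following notation. Let $[d]=\{1,\dots,d\}$, let $\oplus$ denote symmetric difference, and let $x^+=\max(x,0)$. We write $\ind\{\cdot\}$ for an indicator and $\E[X;B]$ for $\E[X\ind_B]$. Asymptotic notation refers to $d\to\infty$ with the other parameters fixed, and $d$ is always assumed large enough. A quantity is \emph{negligible} if it is $O(d^{-a})$ for every $a$.

\section{Model and results}
\label{sec:model}

The nodes are the subsets of $[d]$. Link $i$ of node $v$ leads to $v\oplus\{i\}$ and carries at most one packet per slot. A packet at $v$ with destination $w$ has \emph{offset} $R=v\oplus w$ and \emph{distance} $|R|$.

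Fix $p\in(0,1)$ and $\lambda>0$. Let $R_0$ be a random subset of $[d]$ that contains each element independently with probability $p$, conditioned to be nonempty. The choice $p=1/2$ gives uniform destinations. Put
\[
\pi_r=\pr(|R_0|=r),\qquad \bar r=\E|R_0|=\frac{pd}{1-(1-p)^d},\qquad \rho=\lambda p .
\]
In each slot a Poisson number of packets with mean $\lambda$ is offered at each node. Their offsets are distributed as $R_0$, and all these variables are independent.

A node that holds $h$ packets in transit accepts as many new packets as it can, up to $d-h$, without looking at their destinations. The others are \emph{blocked} and lost. All packets at the node must then leave in the same slot, on distinct links. A packet that reaches its destination is removed at the end of the slot. Its \emph{delay} is the number of links it has crossed.

The mean delay is at least $\bar r$. Each node has $d$ links, so it can accept at most $d/\bar r\le 1/p$ packets per slot on average. Both bounds hold with buffers as well. From now on we assume $\rho<1$.

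We now define the rule. Fix an integer $K\ge1$ and set
\begin{equation}\label{eq:param}
\varepsilon=\frac{1-\rho}{3},\quad m=2K+24,\quad k=\Big\lceil\frac{m+1}{\varepsilon}\Big\rceil,\quad
\bar p=\frac{1+p}{2},\quad T=\lceil\log^2d\rceil,\quad L=2d^2 .
\end{equation}
Only $T$ and $L$ depend on $d$. Time is divided into \emph{rounds} of $L$ slots. For a nonempty offset $R$ define
\[
x_i(R)=\frac{\ind\{i\in R\}}{\max(|R|,k)},\qquad
y_i(R)=\begin{cases}x_i(R),& i\in R,\\[2pt] (1-|R|/k)^+/(d-|R|),& i\notin R.\end{cases}
\]
Then $\sum_ix_i(R)=\min(|R|/k,1)$ and $\sum_iy_i(R)=1$. All these weights are at most $1/k$ when $d\ge2k$.

Each packet is either \emph{regular} or \emph{stray}, and a stray packet never becomes regular. At the start of a round, every stray packet in transit becomes \emph{active} and draws an independent uniform \emph{rank} from $\{1,\dots,4^d\}$. Packets that become stray during a round are inactive until the next one. In each slot, after accepting new packets, a node performs four steps.

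\begin{enumerate}
\item \emph{Classification.} A new packet is regular if $k\le|R|\le\bar pd$, and stray otherwise. A regular packet is called \emph{near} from the first slot in which its distance is $k$. If it is still in the network $T$ slots later, it becomes stray. The packets that are regular at this point are said to be \emph{tested}. The node is \emph{overloaded} if it has more than $(1-\varepsilon)d$ tested packets, or if
\[
\sum_{a\text{ tested}}x_i(R_a)>1-\varepsilon\quad\text{for some } i\in[d],
\]
where $R_a$ is the offset of packet $a$. At an overloaded node all tested packets become stray.

\item \emph{Selection.} If there are active packets, one of smallest rank is \emph{guided}, with ties broken at random. The others become inactive for the rest of the round.

\item \emph{Matching.} Form a matrix with one column for each link and one row for each regular or guided packet. A regular packet has the row $(x_i(R))_{i}$. The guided packet has the row $(1/d)_{i}$ in the first $d^2$ slots of a round, and the row $(y_i(R))_{i}$ in the last $d^2$ slots. Draw a random matching of these packets to links that satisfies Assumption~\ref{as:match} below.

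\item \emph{Deflection.} The unmatched regular packets, one at a time, each take a uniformly random free link. The remaining stray packets then do the same.
\end{enumerate}

Whenever packets have to be listed, they are listed in random order. Different nodes use independent randomness.

\begin{assumption}\label{as:match}
The law of the matching is a function of the matrix, the same at all nodes and in all slots. The probability that packet $a$ is matched to link $i$ equals the $(a,i)$ entry of the matrix.
\end{assumption}

Such a law exists. The row sums are at most $1$, and the column sums are at most $1-\varepsilon+1/k\le1$. By the Birkhoff--von Neumann theorem, a nonnegative matrix with row and column sums at most $1$ is a convex combination of incidence matrices of matchings, and such a combination can be found in polynomial time~\cite[Chapter 18]{Schrijver}. We assume nothing else about the law.

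A packet whose row sums to $1$ is always matched. So a regular packet follows a shortest path until it is near, and its distance never exceeds $k$ afterwards. A near packet at distance $r$ is matched, and so moves closer, with probability $r/k$. Given any history, within $k$ more slots it is therefore delivered or stray with probability at least $r!/k^r\ge k!/k^k\ge e^{-k}$. Let $H$ be the number of links that a packet crosses while near. Given any history up to its acceptance,
\begin{equation}\label{eq:near}
\pr(H>jk)\le(1-e^{-k})^j\quad(j=0,1,\dots),\qquad \E H\le ke^k .
\end{equation}

Observed at the starts of rounds, the network is a finite Markov chain. Steady-state quantities refer to its stationary distribution and are averaged over the slots of a round.

\begin{thm}\label{thm:main}
Let $\rho<1$ and $C=ke^k$. There is $d_0=d_0(p,\lambda,K)$ such that the following hold for all $d\ge d_0$ and every matching law that satisfies Assumption~\ref{as:match}.\\
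(i) The chain has a unique stationary distribution, and every accepted packet is delivered almost surely.\\
(ii) In steady state, the fraction of offered packets that are blocked is at most $d^{-K}$ at each node.\\
(iii) In steady state, the mean delay of an accepted packet lies between $\bar r$ and $\bar r+C$.\\
(iv) In steady state, for every $x\ge0$, the probability that the delay of an accepted packet exceeds its initial distance by more than $x$ is at most $e^{-x/C}+d^{-K}$.
\end{thm}

For uniform destinations, every rate $\lambda<2$ is thus carried with vanishing blocking probability and mean delay $d/2+O(1)$.

We next consider the model without losses. Packets arrive as before, but each waits in a first-come-first-served queue at its source until it is injected. Packets in transit still cannot be stored. Fix $\lambda'\in(\lambda,1/p)$. In each slot, each node generates a Poisson number of \emph{permits} with mean $\lambda'$. It treats them as offered packets, and applies the above rule with parameters $(p,\lambda',K+1)$. An accepted permit injects the first waiting packet. If none is waiting, it injects a dummy packet with an independent offset distributed as $R_0$.

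\begin{thm}\label{thm:queues}
Let $\rho<1$. There are constants $c,C'>0$, independent of $d$, such that the following hold for all large $d$.\\
(i) The chain formed by the network and the source queue lengths, observed at the starts of rounds, has a unique stationary distribution. Parts (iii) and (iv) of Theorem~\ref{thm:main} hold for the delay after injection, with the constant $C$ that corresponds to $(p,\lambda',K+1)$.\\
(ii) The steady-state waiting time $W$ at the source satisfies
\[
\pr(W>x)\le C'e^{-cx}+d^{-K},\qquad x\ge0 .
\]
\end{thm}

Some questions remain. Our rule may deflect a packet while a link toward its destination is idle, so we do not prove the approximations of~\cite{GH} for the particular rules studied there. The constant $C$ grows exponentially in $1/(1-\rho)$, and we have not tried to optimize it. Finally, Theorem~\ref{thm:queues} gives tightness of $W$, but no bound on $\E W$ that is uniform in $d$.

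\section{Key bounds on link demands}
\label{sec:key}

Throughout this section we fix a slot $t$ and condition on an arbitrary history up to the start of some slot $t_0\le t-L$. All bounds are uniform in that history and in the matching law. A packet stays regular for fewer than $d+T\le L$ slots, so every packet tested in slot $t$ was offered after $t_0$.

Let $u$ be a node, let $R$ be an offset of size $r\ge k$, and let $s\in(t-T,t]$ be a slot. An \emph{itinerary ending at $(u,R,s)$} is a sequence $I=(i_1,\dots,i_n)$ of distinct elements of $[d]\setminus R$, where $n\ge0$ and $r+n\le\bar pd$. A packet \emph{follows} $I$ if it is accepted in slot $s-n$ at node $u\oplus\{i_1,\dots,i_n\}$ with offset $R\cup\{i_1,\dots,i_n\}$, and is matched as a regular packet to link $i_l$ in slot $s-l$, for $l=n,\dots,1$. Define the \emph{weight}
\begin{equation}\label{eq:weight}
\omega(I)=\frac{\lambda\pi_{r+n}}{\binom d{r+n}}\prod_{l=1}^n\frac1{r+l}
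=\frac{\lambda\pi_{r+n}}{\binom dr}\prod_{l=1}^n\frac1{d-r-l+1}.
\end{equation}
The first expression is the rate of offers times the matching probabilities. The second shows that, for given $n$, the weight is $\lambda\pi_{r+n}/\binom dr$ times the uniform distribution on sequences. In particular,
\begin{equation}\label{eq:total}
\sum_{I\text{ ending at }(u,R,s)}\omega(I)\le\lambda\Big/\binom dr .
\end{equation}

Put $\Delta=d^{1/4}$. Call a packet \emph{distant} if its distance exceeds $\Delta$, and \emph{close} otherwise. Distant packets supply almost all the demand for a link, and each supplies very little. Close packets can each supply as much as $1/k$, but few of them want any given link. We treat the two groups separately.

\begin{lem}\label{lem:exp}
Fix a node $v$ and a link $i$. Let $X$ be the sum of $x_i(R_a)$ over the distant packets $a$ tested at $v$ in slot $t$. Let $I$ be any itinerary and let $N_I$ be the number of packets that follow it. Then
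\[
\E[N_I;\,X>\rho+\varepsilon]\le\omega(I)\exp(-\varepsilon d^{1/8}/2).
\]
\end{lem}

\begin{proof}
For $l\ge0$, a node $u$ and an offset $R$ of size $r$, put $B=u\oplus v$ and
\[
h_l(u,R)=\frac{1}{\binom rl(r-l)}\quad\text{if } |B|=l,\ B\subset R,\ i\in R\setminus B\text{ and } r-l>\Delta .
\]
Put $h_l(u,R)=0$ otherwise. This is the expected contribution to $X$ of a packet that is at $(u,R)$ in slot $t-l$ and then follows a uniformly random shortest path. Since $\binom rl=\frac rl\binom{r-1}{l-1}$, we have
\begin{equation}\label{eq:harm}
\frac1r\sum_{j\in R}h_{l-1}(u\oplus\{j\},R\setminus\{j\})=h_l(u,R),\qquad l\ge1 .
\end{equation}
Also $h_l\le1/\Delta$, and $h_l$ vanishes if $l\ge d$ or $r\le k$. Thus near packets never contribute.

Let $X_l$ be the sum of $h_l$ over all packets tested in slot $t-l$, so that $X_0=X$. Let $U_l$ be the sum of $h_l$ over all packets offered in that slot. For $l\ge1$, let $Y_{u,l}$ be the sum of $h_{l-1}$, evaluated after the move, over the regular packets that leave $u$ in slot $t-l$. Then
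\begin{equation}\label{eq:rec}
X_{l-1}\le U_{l-1}+\sum_uY_{u,l}.
\end{equation}

We first bound the terms in \eqref{eq:rec}. The variable $Y_{u,l}$ vanishes unless $|u\oplus v|=l$. In that case only the $l$ links in $u\oplus v$ contribute, and each carries at most one packet. As $\Delta\ge3$, we have $h_{l-1}\le1/\big(\Delta\binom{l+2}3\big)$. Hence
\begin{equation}\label{eq:sigma}
Y_{u,l}\le\sigma_l:=\frac6{\Delta(l+1)(l+2)},\qquad\sum_{l\ge1}\sigma_l=\frac3\Delta .
\end{equation}
For fixed $R$, the sum $\sum_uh_l(u,R)$ vanishes unless $i\in R$ and $r>l$. In that case it is at most $\binom{r-1}l/\big(\binom rl(r-l)\big)=1/r$. It follows that
\begin{equation}\label{eq:mean}
\E U_l\le\frac\lambda d\,\pr(|R_0|>l),\qquad\sum_{l\ge0}\E U_l\le\frac{\lambda\bar r}d=\rho+o(1).
\end{equation}

Set $\theta=\theta_0=d^{1/8}$ and $\theta_l=\theta_{l-1}(1+2\theta\sigma_l)$. Since $\theta/\Delta\to0$, we have $\theta_l\le\theta e^{6\theta/\Delta}\le2\theta$. We use the inequality $e^z\le1+z+z^2$ for $0\le z\le1$. Condition on the history $\mathcal H$ through Step 2 of slot $t-l$. The variables $Y_{u,l}$ are then independent over $u$, and \eqref{eq:sigma} gives
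\begin{equation}\label{eq:move}
\E\big[e^{\theta_{l-1}Y_{u,l}}\mid\mathcal H\big]\le\exp\big(\theta_l\,\E[Y_{u,l}\mid\mathcal H]\big).
\end{equation}
By \eqref{eq:harm} and Assumption~\ref{as:match}, the product of these bounds over $u$ is at most $e^{\theta_lX_l}$. The offers are Poisson and independent of the past, so
\begin{equation}\label{eq:offer}
\E e^{\theta_lU_l}\le\exp\big(\theta_l(1+2\theta/\Delta)\,\E U_l\big).
\end{equation}
Starting from $e^{\theta X_0}$, apply \eqref{eq:rec}, \eqref{eq:offer} and \eqref{eq:move} repeatedly, going backward in time. By \eqref{eq:mean}, this gives $\E e^{\theta X}\le e^{\theta(\rho+o(1))}$.

Now carry the factor $N_I$ through the same computation. At intermediate stages it is the number of packets that have followed $I$ so far. Two kinds of step change.

First, suppose that $I$ leaves node $u$ in slot $t-l$. At this one node, replace \eqref{eq:move} by the deterministic bound $e^{\theta_{l-1}Y_{u,l}}\le e^{2\theta\sigma_l}$. Each packet that has followed $I$ so far continues to do so with conditional probability at most the corresponding factor in the first product of \eqref{eq:weight}.

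Second, in the slot in which $I$ starts, use the identity $\E[\xi e^{a\xi}]=e^a\,\E\xi\,\E e^{a\xi}$ for the Poisson number $\xi$ of offers with the required node and offset. This multiplies \eqref{eq:offer} by the rate of offers in \eqref{eq:weight}, and by a further factor of at most $e^{2\theta/\Delta}$.

Altogether,
\[
\E\big[N_Ie^{\theta X}\big]\le\omega(I)\,e^{8\theta/\Delta}\,e^{\theta(\rho+o(1))},
\]
and Markov's inequality completes the proof.
\end{proof}

The next lemma shows that the factorial moments of the tested packets are, up to a constant, at most those of a Poisson process. Its intensity is
\[
\nu(R)=\begin{cases}\lambda\big/\binom d{|R|},&|R|>k,\\[3pt] b\big/\binom d{|R|},&1\le|R|\le k,\end{cases}
\qquad\text{where } b=\lambda T(k+T/\varepsilon)^k .
\]
Note that $b$ grows only as a power of $\log d$.

\begin{lem}\label{lem:moments}
For each fixed integer $q\ge1$ there is a constant $C_q$, independent of $d$, with the following property. Let $v$ be a node and let $R_1,\dots,R_q$ be nonempty offsets. The expected number of ordered $q$-tuples of distinct packets that are tested at $v$ in slot $t$ with these offsets is at most $C_q\prod_{j}\nu(R_j)$.
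\end{lem}

\begin{proof}
Consider itineraries $I_1,\dots,I_q$, whose ends may differ. For a slot $s$, put $g_s=0$ if two of them use the same link of the same node in that slot. Otherwise put
\[
g_s=\prod_ud^{(c_u-1)^+},
\]
where $c_u$ is the number of the itineraries that leave $u$ in slot $s$. Let $\Gamma=\prod_sg_s$. We claim that the expected number of $q$-tuples of distinct packets that follow $I_1,\dots,I_q$ is at most
\begin{equation}\label{eq:tuple}
\Gamma\prod_j\omega(I_j).
\end{equation}
To see this, condition slot by slot. The factorial moments of the offers are the products of their rates. At one node, the probability that $c$ given regular packets receive $c$ given distinct links is at most the smallest of the $c$ matrix entries. Each of these entries is at least $1/d$, so the smallest is at most $d^{c-1}$ times their product. Different nodes act independently. This proves \eqref{eq:tuple}.

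Next we sum over itineraries. Fix the ends and lengths of $I_1,\dots,I_q$, and choose their sequences independently and uniformly. Read backward in time, the itineraries are independent walks. At each step a walk flips a coordinate chosen uniformly from a set of size at least $(1-\bar p)d$. So any given coordinate has conditional probability at most $\beta=1/((1-\bar p)d)$.

Consider the backward step from slot $s+1$ to slot $s$, and partition the moving walks according to the node on which they land. If $g_s\ne0$, the walks in each class come from distinct nodes. Two distinct nodes have at most two common neighbors. Hence $c\ge2$ given walks at distinct nodes land together with probability at most $2\beta^c$, and they then contribute $d^{c-1}$ to $g_s$. We have $2\beta^cd^{c-1}=O(1/d)$, and the number of partitions depends only on $q$. Therefore, given the backward steps already taken, the conditional mean of $g_s$ is at most $1+O(1/d)$. At most $d+T$ slots are involved, so $\E\Gamma\le C_q$.

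By the second expression in \eqref{eq:weight}, the sum of \eqref{eq:tuple} over all itineraries with given ends $(u_j,R_j',s_j)$ is thus at most
\begin{equation}\label{eq:ends}
C_q\prod_j\frac{\lambda}{\binom d{|R_j'|}} .
\end{equation}
If every $|R_j|>k$, we take the ends $(v,R_j,t)$ and are done.

Suppose that $|R_j|\le k$ for some indices $j$. Such a packet became near in some slot $s_j\in(t-T,t]$, with some offset $R_j'$ of size $k$. It followed an itinerary ending at $(v\oplus R_j\oplus R_j',R_j',s_j)$. A coordinate can enter the offset of a regular packet only in Step 4. So for each $i\in R_j\setminus R_j'$ there is a slot in $[s_j,t)$ in which the packet drew link $i$ in Step 4, and these slots are distinct.

When a regular packet draws in Step 4, its node is not overloaded, so at least $\varepsilon d$ links are free. Thus each prescribed draw multiplies the bound \eqref{eq:tuple} by at most $1/(\varepsilon d)$. There are at most $T$ choices for the slot of each draw. Put $z=T/(\varepsilon d)$ and $r=|R_j|$. After summing over $s_j$ and $R_j'$, the $j$th factor in \eqref{eq:ends} is replaced by at most
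\[
\frac{\lambda T}{\binom dk}\sum_{|R'|=k}z^{|R_j\setminus R'|}
=\frac{\lambda T}{\binom dr}\sum_{|R|=r}z^{|R\setminus[k]|}
\le\frac{\lambda T(k+dz)^r}{\binom dr}\le\nu(R_j).
\]
The equality holds by symmetry under permutations of $[d]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $\mathcal F_n$ be the history up to the start of round $n$, before ranks are drawn. Let $N_w(n)$ be the number of stray packets with destination $w$ at that time. Let $D_w(n)$ be the number of these that are delivered during round $n$. Let $A_w(n)$ be the number of packets with destination $w$ that become stray during round $n$. Then, coordinatewise,
\begin{equation}\label{eq:balance}
N(n+1)\le N(n)-D(n)+A(n),\qquad 0\le D(n)\le N(n).
\end{equation}

\subsection{Auxiliary results}

We first show that few stray packets are created, however many were present a round earlier.

\begin{prop}\label{prop:rare}
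There is a deterministic $\delta=O(d^{4-m/2})$ such that, for every $w$ and $n$,
\[
\E[A_w(n)\mid\mathcal F_{n-1}]\le\delta,\qquad \E[A_w(n)^2\mid\mathcal F_{n-1}]\le d^2\delta .
\]
\end{prop}

\begin{proof}
We condition on $\mathcal F_{n-1}$, so Section~\ref{sec:key} applies to every slot of round $n$. Every packet counted by $A_w(n)$ was offered in round $n-1$ or $n$. The number $\Pi$ of packets with destination $w$ offered in these two rounds is Poisson with mean $2\lambda L$.

The probability that $|R_0|\notin[k,\bar pd]$ is negligible. By \eqref{eq:near}, so is the probability that a packet stays near for $T$ slots. It remains to count the packets made stray by overloads.

Since $1-\varepsilon=\rho+2\varepsilon$, one of the following holds for the tested packets at an overloaded node:
\begin{itemize}
\item[(a)] for some $i$, the sum of $x_i(R)$ over the distant packets exceeds $\rho+\varepsilon$;
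\item[(b)] for some $i$, more than $\varepsilon k\ge m+1$ close packets have $i\in R$;
\item[(c)] there are more than $\varepsilon d$ close packets.
\end{itemize}
Indeed, if (a) and (b) fail, the sum of $x_i(R)$ over all tested packets is at most $\rho+2\varepsilon$ for each $i$. If (a) fails, summing over $i$ shows that there are at most $(\rho+\varepsilon)d$ distant packets. If (c) fails as well, there are at most $(1-\varepsilon)d$ tested packets.

Fix a slot $t$ of round $n$. In each case we bound the expected number of packets with destination $w$ that are tested in slot $t$ at a node $v$ where that case occurs.

In case (a), a packet that is not near has followed an itinerary ending at $(v,v\oplus w,t)$. By \eqref{eq:total}, these itineraries have total weight at most $\lambda d$, summed over $v$. A near packet has followed an itinerary ending at some $(u,u\oplus w,s)$ with $|u\oplus w|=k$ and $s\in(t-T,t]$. These itineraries have total weight at most $\lambda T$, and $v$ is then one of at most $(d+1)^k$ nodes. By Lemma~\ref{lem:exp} and a union bound over $i$, the expected number is at most
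\[
d\big(\lambda d+\lambda T(d+1)^k\big)\exp(-\varepsilon d^{1/8}/2),
\]
which is negligible.

For the other two cases, note that
\[
\sum_{v\ne w}\nu(v\oplus w)=O(d),\qquad
\sum_{1\le|R|\le\Delta}\nu(R)=O(d^{1/4}),\qquad
\sum_{|R|\le\Delta,\ i\in R}\nu(R)=O(d^{-1/2}).
\]
In case (b), our packet shares its node with at least one $m$-tuple of other close packets whose offsets contain $i$. Lemma~\ref{lem:moments} with $q=m+1$, summed over $v$ and $i$, gives the bound $O(d^{2-m/2})$. In case (c), it shares its node with at least $(\varepsilon d-m)^m$ ordered $m$-tuples of other close packets. The same lemma gives $O(d^{1-3m/4})$.

Summing over the $L=2d^2$ slots shows that $\E A_w(n)=O(d^{4-m/2})$. Finally,
\[
A_w(n)^2\le8\lambda L\,A_w(n)+\Pi^2\,\ind\{\Pi>8\lambda L\},
\]
and the last term has negligible mean. This gives the second bound, after enlarging $\delta$ by a constant factor.
\end{proof}

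We now turn to the delivery of stray packets. Define the \emph{homing chain} on offsets by letting a nonempty $R$ move to $R\oplus\{i\}$ with probability $y_i(R)$, and making $\emptyset$ absorbing. From any state it reaches size at most $k$ within $d$ steps. By the argument for \eqref{eq:near}, it is absorbed within $d^2$ steps with probability $1-o(1)$, uniformly in the initial state.

Let $f_s$ be the law of this chain after $s$ steps from a uniformly random subset of $[d]$. Define the matrix
\[
\kappa(w,w')=\sum_{s=0}^{d^2}\sum_uf_s(u\oplus w)f_s(u\oplus w').
\]
It is symmetric, has nonnegative entries, and satisfies
\begin{equation}\label{eq:kappa}
\sum_{w'}\kappa(w,w')=d^2+1\le2d^2,\qquad\kappa(w,w)\ge f_{d^2}(\emptyset)^2\ge\tfrac12 .
\end{equation}

\begin{lem}\label{lem:deliver}
Given $\mathcal F_n$, each stray packet with destination $w$ is delivered during round $n$ with probability at least
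\[
\frac1{12d^3\,(\kappa N(n))_w}.
\]
\end{lem}

\begin{proof}
Give each active packet $a$ an independent \emph{virtual path} $Z_a(0),\dots,Z_a(L)$. It starts at the packet's position and makes $d^2$ steps of simple random walk. For the next $d^2$ steps, its offset from the packet's destination follows the homing chain.

Each node has at most one guided packet. We may therefore generate the matching by first taking that packet's link from its virtual path, and then drawing the rest of the matching from its conditional law. This does not change the law of the network. Each packet now follows its virtual path as long as it is active and undelivered.

Fix a packet $a$ with destination $w$. Let $G$ be the event $Z_a(L)=w$, so that $\pr(G)^2\ge1/2$. Let $M$ be the number of other virtual paths that are at the same node as $Z_a$ at some common time. If $G$ holds and the rank of $a$ is strictly below the ranks of those $M$ packets, then $a$ is guided in every slot until it is delivered.

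The ranks are independent of the virtual paths, and $M+1\le d2^d\le4^d/2$. Given the paths, the condition on the ranks therefore has probability at least $1/(M+1)-4^{-d}\ge1/(2(M+1))$. By the Cauchy--Schwarz inequality, $a$ is delivered with probability at least
\begin{equation}\label{eq:cs}
\frac12\,\E\Big[\frac{\ind_G}{1+M}\Big]\ge\frac{\pr(G)^2}{2(1+\E M)}\ge\frac1{4(1+\E M)} .
\end{equation}

Each node starts with at most $d$ active packets, and simple random walk is doubly stochastic. So meetings at times below $d^2$ contribute at most $d^3$ to $\E M$.

The eigenvalues of simple random walk are $1-2|S|/d$ for $S\subset[d]$, with eigenfunctions of absolute value $1$. Its $d^2$-step transition probabilities are therefore at most
\[
2^{-d}\big(2+2^d(1-2/d)^{d^2}\big)\le3\cdot2^{-d}.
\]
Hence the virtual path of a packet with destination $w'$ is at $u$ at time $d^2+s$ with probability at most $3f_s(u\oplus w')$. Meetings at times from $d^2$ on thus contribute at most $9(\kappa N(n))_w$ to $\E M$.

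Since $N_w(n)\ge1$, \eqref{eq:kappa} gives $(\kappa N(n))_w\ge1/2$. Therefore
\[
1+\E M\le(2d^3+11)(\kappa N(n))_w\le3d^3(\kappa N(n))_w,
\]
and the lemma follows from \eqref{eq:cs}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)--(iv)}

A packet stays regular for less than one round. The network holds at most $d2^d$ packets, so the probability in Lemma~\ref{lem:deliver} is bounded away from zero for fixed $d$. Hence every accepted packet is delivered almost surely.

The proof of Lemma~\ref{lem:deliver} also applies when no packets are offered. So the empty state can be reached from every state, and the finite chain has a unique stationary distribution. This proves (i). The dynamics commute with the translations $v\mapsto v\oplus u$, so the stationary distribution is translation invariant.

From now on the chain is stationary. Consider the Lyapunov function
\[
V(N)=\langle N,\kappa N\rangle ,
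\]
which is nondecreasing in each coordinate on nonnegative vectors. For $0\le D\le N$,
\[
V(N-D)=V(N)-\langle D,\kappa N\rangle-\langle D,\kappa(N-D)\rangle\le V(N)-\langle D,\kappa N\rangle .
\]
Together with \eqref{eq:balance}, this gives
\begin{equation}\label{eq:drift}
V(N(n+1))-V(N(n))\le-\langle D(n),\kappa N(n)\rangle+2\langle A(n),\kappa N(n)\rangle+\langle A(n),\kappa A(n)\rangle .
\end{equation}
The left side has mean zero, because the state space is finite.

Let $\eta=\E N_w(n)$, which does not depend on $w$ or $n$. By Lemma~\ref{lem:deliver},
\[
\E\langle D(n),\kappa N(n)\rangle\ge\frac{2^d\eta}{12d^3}.
\]
For the other terms we use $N(n)\le N(n-1)+A(n-1)$. Proposition~\ref{prop:rare}, \eqref{eq:kappa} and the Cauchy--Schwarz inequality give
\[
\E\langle A(n),\kappa N(n-1)\rangle\le2^d\cdot2d^2\delta\eta,\qquad
\E\langle A(n),\kappa A(n')\rangle\le2^d\cdot2d^4\delta\quad(n'=n-1,n).
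\]
Taking expectations in \eqref{eq:drift} yields
\[
\frac{\eta}{12d^3}\le4d^2\delta\eta+6d^4\delta .
\]
By the choice of $m$ in \eqref{eq:param}, $d^5\delta\to0$. Hence $\eta=O(d^7\delta)=O(d^{-K-1})$.

Let $S$ be the number of stray packets at a given node after Step 1 of a given slot. A packet that is stray in round $n$ is counted in $N(n)$ or in $A(n)$. By translation invariance,
\begin{equation}\label{eq:stray}
\E S\le\eta+\delta=O(d^{-K-1}).
\end{equation}

To prove (ii), note that a node that blocks a packet holds exactly $d$ packets. After Step 1, at most $(1-\varepsilon)d$ of them are regular, so $S\ge\varepsilon d$. If $\xi$ is the number of packets offered, the number blocked is therefore at most
\[
d\,\ind\{S\ge\varepsilon d\}+\xi\,\ind\{\xi>d\}\le S/\varepsilon+\xi\,\ind\{\xi>d\}.
\]
By \eqref{eq:stray} this has mean $O(d^{-K-1})$, which proves (ii). In particular, each node accepts at least $\lambda/2$ packets per slot on average.

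To prove (iii), note that acceptance ignores destinations, so the initial offset of an accepted packet is distributed as $R_0$. This gives the lower bound. The packet crosses at most $(|R_0|-k)^++H$ links while regular. By \eqref{eq:near}, this has mean at most $\bar r-1+C$. Stray packets cross $O(d^{-K-1})$ links per node and slot on average, by \eqref{eq:stray}. Dividing by the rate of acceptance shows that they add $O(d^{-K-1})$ to the mean delay. This proves (iii).

Finally, by Proposition~\ref{prop:rare}, the fraction of accepted packets that ever become stray is at most $2\delta/(\lambda L)\le d^{-K}$. For every other packet, the delay exceeds the initial distance by $H-k$. By \eqref{eq:near},
\[
\pr(H>k+x)\le(1-e^{-k})^{x/k}\le e^{-x/C},
\]
which proves (iv). \qed

\section{Proof of Theorem~\ref{thm:queues}}
\label{sec:queues}

The offset of a waiting packet is not examined before injection, so we may draw it at that moment. The network then evolves exactly as in Theorem~\ref{thm:main} with parameters $(p,\lambda',K+1)$, independently of the numbers of arrivals to the source queues. Run it in its stationary regime over all integer slots. Place the origin uniformly within a round, so that the process is stationary and ergodic under shifts by one slot.

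Fix a node. In slot $t$, let $\alpha_t$ be its number of arrivals, $\xi_t$ its number of permits, and $\zeta_t$ its number of blocked permits. By Theorem~\ref{thm:main}(ii), $\E\zeta_t\le\lambda'd^{-K-1}$. The source queue satisfies
\[
Q_{t+1}=(Q_t+\alpha_t-\xi_t+\zeta_t)^+ .
\]
The increments are stationary and ergodic, with negative mean for large $d$. By Loynes's theorem~\cite{Loynes}, such a recursion has a finite stationary solution that is a function of the past increments, and every solution almost surely coincides with it after a finite time. Applying this at each of the finitely many nodes gives existence and uniqueness of the stationary distribution.

The proofs of Theorem~\ref{thm:main}(iii) and (iv) remain valid when we average over real packets only. Their offsets are distributed as $R_0$, they satisfy \eqref{eq:near}, and they are injected at rate $\lambda$. Their stray members form a subset of all stray packets. This proves (i).

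For (ii) it suffices to consider integers $x$. Take a typical packet, arriving in slot $0$. The other arrivals are still Poisson and independent of the network, and we continue to denote them by $\alpha_t$. Let $-s\le0$ be the last slot, up to slot $0$, that began with an empty source queue. If $W>x$, all permits accepted in slots $-s,\dots,x$ were used by other packets that arrived in slots $-s,\dots,0$. Thus
\[
\sum_{t=-s}^x(\xi_t-\zeta_t)\le\sum_{t=-s}^x\alpha_t .
\]
Put $\gamma=(\lambda'-\lambda)/2$. It follows that, for some $n>x$,
\[
\sum_{t=x-n+1}^x(\xi_t-\alpha_t)\le\gamma n\qquad\text{or}\qquad\sum_{t=x-n+1}^x\zeta_t>\gamma n .
\]
The variables $\xi_t-\alpha_t$ are independent with mean $2\gamma$. By Chernoff's bound, the first event has probability at most $e^{-cn}$, where $c>0$ depends only on $\lambda$ and $\lambda'$. The sum over $n>x$ is at most $C'e^{-cx}$.

For the second event we use the maximal ergodic inequality~\cite[Section 6.2]{Durrett}. It states that the probability that some initial average of a stationary nonnegative sequence exceeds $\gamma$ is at most the mean of the sequence divided by $\gamma$. Applied to $\zeta_x,\zeta_{x-1},\dots$, it gives the bound $\lambda'd^{-K-1}/\gamma\le d^{-K}$. This proves (ii). \qed

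\end{document}
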